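\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exams}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gdim}{gl.dim}
\DeclareMathOperator{\ddim}{der.dim}
\DeclareMathOperator{\sdim}{st.dim}
\DeclareMathOperator{\rdim}{rep.dim}
\def\cD{\mathscr D}\def\cK{\mathscr K}
\def\cP{\mathscr P}\def\cT{\mathscr T}
\def\sF{\mathsf F}\def\sS{\mathsf S}
\def\gM{\mathfrak m}\def\gP{\mathfrak p}
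\def\Ga{\Gamma}\def\eps{\varepsilon}\def\dd{\partial}
\def\<{\langle}\def\>{\rangle}
\def\xarr{\xrightarrow}
\def\pto{\stackrel{+}{\to}}

\begin{document}

\title[Derived dimension of self-injective algebras]{Derived dimension of self-injective algebras and Gorenstein orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derived dimension of a non-semisimple symmetric algebra is strictly greater than its stable dimension and strictly less than its representation dimension. For these algebras it answers Oppermann's question on equality in Rouquier's bound. The same holds for finite dimensional Hopf algebras and for self-injective algebras over finite fields. The upper bound is established for Gorenstein orders of any Krull dimension. We also show that a self-injective algebra is representation-finite if and only if its derived dimension is at most $1$.
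\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{representation dimension} $\rdim A$ of an artin algebra $A$ was defined in \cite{Au} as the least global dimension of the endomorphism ring of a generator-cogenerator. In \cite{R1,R2} it was compared with the \emph{derived dimension} $\ddim A$ and, for self-injective algebras, with the \emph{stable dimension} $\sdim A$. These are the dimensions of the bounded derived category and of the stable module category. Namely, $\ddim A\le\rdim A$ for every $A$ (see also \cite{KK}). If $A$ is self-injective and not semisimple, then also $\sdim A\le\ddim A$ and $\sdim A\le\rdim A-2$. The last inequality gave the first algebras of large representation dimension, and this method was developed further in \cite{Op}. Oppermann asked whether the equality $\ddim A=\rdim A$ can hold for a non-semisimple algebra, see \cite{Han}. In the latter paper it was excluded for representation-finite algebras, that is, in representation dimension $2$. We know of no earlier result that excludes it even for symmetric algebras of representation dimension $3$.

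Here we answer this question for all symmetric algebras, in particular for blocks of finite groups. We also answer it for finite dimensional Hopf algebras and for self-injective algebras over algebraic extensions of finite fields. For every non-semisimple algebra from these classes we prove that
\[
 \sdim A+1\le\ddim A\le\rdim A-1 .
\]
Thus Rouquier's inequality $\sdim A\le\rdim A-2$ splits into two, and both of them are sharp. The first one holds for all non-semisimple self-injective algebras. For the second one we need a generator which realizes the representation dimension and is periodic under the Nakayama functor. We do not settle Oppermann's question for self-injective algebras without such a generator, nor for algebras that are not self-injective.

In Section~1 we reduce upper bounds for the derived dimension to the vanishing of products of coghosts between perfect complexes with cohomology of finite length. Section~2 contains the main tool, a vanishing theorem for algebras of finite global dimension. Its proof uses the cyclic invariance of the trace to move a product of morphisms to lower and lower truncations. In Section~3 we apply it to endomorphism rings of generators over Gorenstein orders and obtain the upper bound. In Section~4 we prove the lower bound and calculate the derived dimension for several classes of algebras. For instance, it equals $2$ for all representation-infinite preprojective algebras of Dynkin type.

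\section{Coghosts}\label{s1}

We fix a complete local Cohen--Macaulay ring $R$ of Krull dimension $d$, with the maximal ideal $\gM$ and the canonical module $\omega$. We denote by $E$ the injective envelope of $R/\gM$ and set $D=\Hom_R(-,E)$. An \emph{order} is a module-finite $R$-algebra $A$ which is maximal Cohen--Macaulay as an $R$-module. An \emph{$A$-lattice} is a finitely generated left $A$-module with the same property. If $d=0$, orders are just artin $R$-algebras and all finitely generated modules are lattices.\footnote{Every artin algebra is a finite product of artin algebras over local rings, and each dimension considered in this paper is the maximum of its values on the factors. So it is no restriction that $R$ is local.}

Let $A$ be an order. We denote by $\cD^b(A)$ the bounded derived category of finitely generated $A$-modules. By $\cP(A)$ we denote the homotopy category of bounded complexes of finitely generated projective $A$-modules, and by $\cP_0(A)$ its full subcategory of complexes with cohomology of finite length. Differentials are denoted by $\dd$ and complexes of homomorphisms by $\Hom^\bullet$.

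\begin{defin}[\cite{R2}]
Let $G$ be an object of a triangulated category. Set $\<G\>_0=0$ and let $\<G\>_1$ consist of the direct summands of finite direct sums of shifts of $G$. Let $\<G\>_{k+1}$ consist of the direct summands of the objects $X$ occurring in exact triangles $X'\to X\to X''\pto$ with $X'\in\<G\>_k$ and $X''\in\<G\>_1$. The \emph{dimension} of the category is the least $k\ge0$ such that it coincides with $\<G\>_{k+1}$ for some $G$. The dimension of $\cD^b(A)$ is denoted by $\ddim A$.
\end{defin}

A morphism $g$ is a \emph{$G$-ghost} if $\Hom(G[j],g)=0$ for all $j$, and a \emph{$G$-coghost} if $\Hom(g,G[j])=0$ for all $j$. The \emph{ghost lemma} says that a product of $k$ composable $G$-ghosts is zero if its source belongs to $\<G\>_k$ (see \cite{Ch,R2}). The next statement is a form of the converse coghost lemma of \cite{OS}, see also \cite{Le}. We include a proof.

\begin{lemma}\label{l12}
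Let $G$ be a finitely generated $A$-module and $n\ge1$. If every product of $n$ composable $G$-coghosts in $\cP(A)$ is zero, then $\cD^b(A)=\<G\>_n$.
\end{lemma}

\begin{proof}
Let $X_0\in\cD^b(A)$. Choose $N$ such that $H^i(X_0)=0$ for $i<n-N$. For any $X\in\cD^b(A)$ the $R$-module $\bigoplus_{j\le N}\Hom(X,G[j])$ is finitely generated. Hence there are exact triangles
\[
 X_a\to X_{a-1}\to U_a\pto\qquad(1\le a\le n)
\]
such that $U_a\in\<G\>_1$ and every morphism $X_{a-1}\to G[j]$ with $j\le N$ factors through $U_a$. Represent $X_a$ by right bounded complexes $P_a$ of finitely generated projective modules, and the morphisms $X_a\to X_{a-1}$ by chain maps $p_a$. Let $Q_a\subseteq P_a$ be the subcomplex formed by the terms of degrees at least $a-N$. Then $p_a$ restricts to a map $q_a:Q_a\to Q_{a-1}$.

We claim that $q_a$ is a $G$-coghost. A chain map $\phi:Q_{a-1}\to G[j]$ has only one component, in degree $-j$. If $-j<a-N$, then $\phi q_a=0$. Otherwise $Q_{a-1}$ and $P_{a-1}$ coincide in degrees $-j-1$ and $-j$, so $\phi$ is also a chain map $P_{a-1}\to G[j]$. As $j\le N$, the map $\phi p_a$ is homotopic to zero, hence so is $\phi q_a$.

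Therefore, $q_1\dots q_n=0$ in $\cP(A)$, and the morphism $X_n\to X_0$ factors through $P_n/Q_n$. This complex is concentrated in degrees less than $n-N$, so it has no non-zero morphisms to $X_0$. Thus $X_n\to X_0$ is zero and $X_0$ is a direct summand of its cone. By the octahedron axiom, this cone is an iterated extension of $U_1,\dots,U_n$.
\end{proof}

\begin{lemma}\label{l13}
Let $G$ be an $A$-lattice. If every product of $n$ composable $G$-coghosts in $\cP_0(A)$ is zero, the same is true in $\cP(A)$.
\end{lemma}

\begin{proof}
We may suppose that $d>0$. Let $x_1,\dots,x_d$ be a system of parameters of $R$, $I_s=(x_1^s,\dots,x_d^s)$ and $K_s$ be the Koszul resolution of $R/I_s$. For $X\in\cP(A)$ set $X(s)=\Hom_R^\bullet(K_s,X)\in\cP_0(A)$. The standard maps $R\to K_t\to K_s$ $(t\ge s)$ induce maps $X(s)\to X(t)\to X$, natural in $X$.

Let $L$ be a bounded complex of lattices and $C=\Hom^\bullet_A(X,L)$. The terms of $C$ are maximal Cohen--Macaulay. Hence the complex $\Hom^\bullet_A(X(s),L)\simeq C\otimes_RK_s$ is naturally quasi-isomorphic to $C/I_sC$, and the maps $X(s)\to X(t)\to X$ correspond to the projections $C\to C/I_tC\to C/I_sC$. By the Artin--Rees lemma, for every $s$ there is $t\ge s$ such that $\dd C\cap I_tC\subseteq I_s\dd C=\dd(I_sC)$. Then every cycle modulo $I_t$ is congruent modulo $I_s$ to a cycle of $C$, so
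\begin{equation}\label{e11}
 \operatorname{Im}\big(H(C/I_tC)\to H(C/I_sC)\big)\subseteq
 \operatorname{Im}\big(H(C)\to H(C/I_sC)\big).
\end{equation}

Let now $g_a:X_{a-1}\to X_a$ $(1\le a\le n)$ be $G$-coghosts in $\cP(A)$ and $g=g_n\dots g_1$. Fix $s=s_0$. Using \eqref{e11} for $C=\Hom_A^\bullet(X_a,G)$, choose successively $s_a\ge s_{a-1}$ such that the composition
\[
 X_{a-1}(s_{a-1})\xarr{g_a}X_a(s_{a-1})\to X_a(s_a)
\]
is a $G$-coghost. The product of these compositions is zero. Composing it with $X_n(s_n)\to X_n$, we see that $g$ vanishes on $X_0(s)$. It means that $g\in\dd C+I_sC$, where now $C=\Hom_A^\bullet(X_0,X_n)$. As $s$ is arbitrary, $g\in\dd C$ by the Krull intersection theorem.
\end{proof}

\section{Traces and truncations}\label{s2}

In this section $\Ga$ is a module-finite $R$-algebra and $n\ge1$ is an integer such that $\gdim\Ga\le n$. Let $\cT$ be the full subcategory of the derived category of $\Ga$-modules formed by the complexes whose total cohomology is of finite length. We write $\cT^{\le i}$ and $\cT^{\ge i}$ for the subcategories of complexes with cohomology in the indicated degrees, and $\tau_{\le i}$ for the canonical truncation.

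Set $\sS=D\Ga\otimes^{\mathsf L}_\Ga-$. Objects $Y,Y'$ of $\cT$ can be represented by bounded complexes of finitely generated projective modules. Then
\[
 \sS Y\simeq D\Hom^\bullet_\Ga(Y,\Ga),\qquad
 \Hom^\bullet_\Ga(Y',\sS Y)\simeq D\Hom^\bullet_\Ga(Y,Y').
\]
The complex $Y$ becomes contractible after localization at any prime $\gP\ne\gM$, so the first formula shows that $\sS Y\in\cT$. The second one gives the usual Serre duality (cf.\ \cite{IR})
\[
 \Hom_\cT(Y',\sS Y)\simeq D\Hom_\cT(Y,Y'),
\]
natural in both arguments. For $u:Y\to\sS Y$ let $\tr u\in E$ be the value of the corresponding functional on $1_Y$. We use the following properties.
\begin{enumerate}
\item[(S1)] $\tr(fg)=\tr\big((\sS g)f\big)$ for $g:Y\to Y'$ and $f:Y'\to\sS Y$.
\item[(S2)] If $\tr(fg)=0$ for all $f:Y'\to\sS Y$, then $g=0$.
\item[(S3)] $\sS(\cT^{\ge i})\subseteq\cT^{\ge i-n}$.
\end{enumerate}
Indeed, by naturality, both sides of (S1) are the value on $g$ of the functional corresponding to $f$. It also gives (S2), since $E$ is a cogenerator. Finally, (S3) holds because $\Tor^\Ga_j=0$ for $j>n$.

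\begin{theorem}\label{t21}
Let $Y_0\xarr{g_1}Y_1\xarr{g_2}\cdots\xarr{g_n}Y_n$ be morphisms in $\cT$ satisfying the following conditions.
\begin{enumerate}
\item All morphisms $\sS^kg_a$ $(k\ge0,\ 1\le a\le n)$ are zero on cohomology.
\item For every integer $i$ there is $k\ge0$ such that $\tau_{\le i-kn}\sS^kY_0=0$.
\end{enumerate}
Then $g_n\dots g_2g_1=0$.\footnote{Condition (2) is an analogue, for a single object, of the $\tau_n$-finiteness from \cite{I2}, where the orbit of $\Ga$ under $\sS[-n]$ is used to construct cluster tilting subcategories of derived categories.}
\end{theorem}

\begin{proof}
Fix $f:Y_n\to\sS Y_0$. By (S2), we have to show that $\tr(fg_n\dots g_1)=0$. Define an infinite sequence $Z_0\xarr{h_1}Z_1\xarr{h_2}\cdots$ by the rules
\begin{gather*}
 Z_a=Y_a\ \ (0\le a<n),\qquad h_a=g_a\ \ (1\le a<n),\qquad h_n=fg_n,\\
 Z_{a+n}=\sS Z_a,\qquad h_{a+n}=\sS h_a .
\end{gather*}
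By (1), all $h_a$ are zero on cohomology. Choose $i$ such that $Z_0\in\cT^{\le i}$ and consider the truncation triangles
\[
 W_a\xarr{\iota_a}Z_a\to V_a\pto,\qquad W_a=\tau_{\le i-a}Z_a,\quad V_a\in\cT^{\ge i-a+1},
\]
where $W_0=Z_0$ and $\iota_0=1$.

Since $W_{a-1}\in\cT^{\le i-a+1}$, a morphism $W_{a-1}\to V_a$ is determined by its action on $H^{i-a+1}$. Hence the morphism $W_{a-1}\to V_a$ induced by $h_a$ is zero, and there is
\[
 w_a:W_{a-1}\to W_a\quad\text{such that}\quad\iota_aw_a=h_a\iota_{a-1}.
\]
By (S3), $\sS V_a\in\cT^{\ge i-a-n+1}$, while $W_{a+n}\in\cT^{\le i-a-n}$. Therefore, $\Hom_\cT(W_{a+n},\sS V_a)=0$, and there is
\[
 \eps_a:W_{a+n}\to\sS W_a\quad\text{such that}\quad(\sS\iota_a)\eps_a=\iota_{a+n}.
\]
We claim that
\begin{equation}\label{e21}
 (\sS w_{a+1})\eps_a=\eps_{a+1}w_{a+n+1}.
\end{equation}
Both sides are morphisms $W_{a+n}\to\sS W_{a+1}$, and both give $h_{a+n+1}\iota_{a+n}$ when composed with $\sS\iota_{a+1}$. So their difference factors through $\sS V_{a+1}[-1]$. As $V_{a+1}\in\cT^{\ge i-a}$, this object belongs to $\cT^{\ge i-a-n+1}$ by (S3). Thus it receives no non-zero morphisms from $W_{a+n}$, which proves \eqref{e21}.

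Set $t_a=\tr(\eps_aw_{a+n}\dots w_{a+2}w_{a+1})$ for $a\ge0$. By (S1) and \eqref{e21},
\begin{align*}
 t_a&=\tr\big((\sS w_{a+1})\eps_aw_{a+n}\dots w_{a+2}\big)\\
    &=\tr(\eps_{a+1}w_{a+n+1}w_{a+n}\dots w_{a+2})=t_{a+1}.
\end{align*}
Since $\iota_0=1$, we have $\eps_0=\iota_n$, whence
\[
 t_0=\tr(h_n\dots h_1)=\tr(fg_n\dots g_1).
\]
On the other hand, by (2), $W_{kn}=\tau_{\le i-kn}\sS^kY_0=0$ for some $k$. Hence $t_0=t_{kn}=0$.
\end{proof}

\section{Gorenstein orders}\label{s3}

\begin{defin}
\begin{enumerate}
\item An order $A$ is called \emph{Gorenstein} if the $A$-bimodule $\omega_A=\Hom_R(A,\omega)$ is invertible, and \emph{symmetric} if $\omega_A\simeq A$ as a bimodule. For a Gorenstein order the autoequivalence $\nu=\omega_A\otimes_A-$ is called the \emph{Nakayama functor}.
\item A lattice $M$ over a Gorenstein order is called \emph{$\nu$-periodic} if $\nu^rM\simeq M$ for some $r>0$.
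\end{enumerate}
\end{defin}

The functors $\nu^{\pm1}$ preserve lattices, projective modules and length. For $d=0$ Gorenstein orders are the self-injective artin algebras. Over a symmetric order all lattices are $\nu$-periodic.

Let $A$ be a Gorenstein order and $M$ be an $A$-lattice which is a generator, that is $A\in\add M$. Set $\Ga=(\End_AM)^{\mathrm{op}}$ and suppose that $\gdim\Ga$ is finite. We keep the notations $\cT$ and $\sS$ from Section~\ref{s2}. The functor $\Hom_A(M,-)$ identifies $\add M$ with the category of finitely generated projective $\Ga$-modules. Complexes from $\cP_0(A)$ are contractible at all primes $\gP\ne\gM$, so we obtain a fully faithful functor
\[
 \sF=\Hom_A^\bullet(M,-):\cP_0(A)\to\cT .
\]

\begin{prop}\label{p32}
There are isomorphisms, natural in $X\in\cP_0(A)$,
\[
 \sS\sF X\simeq D\Hom^\bullet_A(X,M)\simeq\sF(\nu X)[d].
\]
\end{prop}

\begin{proof}
Set $C=\Hom_A^\bullet(X,M)$. Since $\Ga=\Hom_A(M,M)$ as a $\Ga$-module, $\Hom^\bullet_\Ga(\sF X,\Ga)\simeq C$, which gives the first isomorphism.

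The complex $C$ is bounded, its terms are maximal Cohen--Macaulay and its cohomology is of finite length. Let $\omega\to J^\bullet$ be the minimal injective resolution over $R$. Then $J^d=E$, while $J^j$ has no non-zero submodules of finite length if $j<d$. So $\Hom^\bullet_R(C,J^j)$ is acyclic for $j<d$. Moreover, $\Ext^j_R(-,\omega)$ vanishes on the terms of $C$ for $j>0$. Hence both maps
\[
 \Hom_R^\bullet(C,E[-d])\to\Hom_R^\bullet(C,J^\bullet)\leftarrow\Hom_R^\bullet(C,\omega)
\]
are quasi-isomorphisms of complexes of $\Ga$-modules. Finally, let $P$ be a finitely generated projective $A$-module and $P^*=\Hom_A(P,A)$. Then $\Hom_A(P,M)\simeq P^*\otimes_AM$, whence
\[
 \Hom_R(\Hom_A(P,M),\omega)\simeq\Hom_A(M,\Hom_R(P^*,\omega))\simeq\Hom_A(M,\nu P)
\]
naturally in $P$ and $M$. Therefore, $\Hom^\bullet_R(C,\omega)\simeq\sF(\nu X)$.
\end{proof}

\begin{theorem}\label{t33}
Let $A$ be a Gorenstein order over a ring $R$ of Krull dimension $d$ and $M$ be a $\nu$-periodic $A$-lattice which is a generator. Then
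\[
 \ddim A\le\max(d,\ \gdim\End_AM-1).
\]
Namely, if $\nu^rM\simeq M$, $\gdim\End_AM\le n$ and $n>d$, then $\cD^b(A)=\<G\>_n$, where $G=\bigoplus_{k=0}^{r-1}\nu^kM$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l12} and~\ref{l13}, it is enough to prove that $g_n\dots g_1=0$ for any $G$-coghosts $g_a:X_{a-1}\to X_a$ in $\cP_0(A)$. We check the conditions of Theorem~\ref{t21} for the morphisms $\sF g_a$. Proposition~\ref{p32} gives natural isomorphisms
\[
 \sS^k\sF X\simeq\sF(\nu^kX)[kd]\simeq D\Hom_A^\bullet(X,\nu^{1-k}M)[(k-1)d]\qquad(k\ge0).
\]
For the second one we apply it to $\nu^{k-1}X$ and use that $\nu$ is an equivalence. As $\nu^{1-k}M\in\add G$, the morphisms $\sS^k\sF g_a$ are zero on cohomology, which is condition (1).

Let $X_0$ be concentrated in degrees at least $b$. The same is true for all complexes $\sF(\nu^kX_0)$, so $\sS^k\sF X_0\in\cT^{\ge b-kd}$. Since $n>d$, for every $i$ we have $b-kd>i-kn$ if $k$ is big enough, which gives condition (2). Thus $\sF(g_n\dots g_1)=0$, and it remains to recall that $\sF$ is faithful.
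\end{proof}

\begin{remk}
\begin{enumerate}
\item The category $\cD^b(A)$ is a quotient of $\cD^b(\Ga)$, and the usual argument \cite{KK,R2} gives $\ddim A\le\gdim\Ga$. Theorem~\ref{t33} lowers this bound by one whenever $\gdim\Ga>d$.
\item The last restriction cannot be omitted. If $A=M=R$ is a discrete valuation ring, then $\gdim\Ga=d=1$. At the same time $\ddim A\ne0$, since there are infinitely many indecomposable modules.
\item A complete commutative Gorenstein local ring is a symmetric order over itself. So for such a ring Theorem~\ref{t33} applies to every maximal Cohen--Macaulay module with a non-zero free direct summand.
\end{enumerate}
\end{remk}

Over a self-injective artin algebra every generator is a cogenerator. We call a generator $M$ an \emph{Auslander generator} if $\gdim\End_AM=\rdim A$.

\begin{corol}\label{c35}
Let $A$ be a non-semisimple self-injective artin algebra which has a $\nu$-periodic Auslander generator. Then
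\[
 \ddim A\le\rdim A-1 .
\]
Such a generator exists in each of the following cases.
\begin{enumerate}
\item $A$ is symmetric.
\item $A$ is a Frobenius algebra and some positive power of its Nakayama automorphism is inner. For instance, $A$ is a finite dimensional Hopf algebra.
\item $A$ is a finite ring, or a finite dimensional algebra over an algebraic extension of a finite field.
\item $A$ is representation-finite.
\end{enumerate}
\end{corol}

\begin{proof}
As $A$ is not semisimple, $\rdim A\ge2$ \cite{Au}, so the inequality is the case $d=0$ of Theorem~\ref{t33}. We show that in all listed cases every finitely generated module is $\nu$-periodic. In cases (1) and (2) a positive power of $\nu$ is isomorphic to the identity functor. The Nakayama automorphism of a finite dimensional Hopf algebra is of finite order by \cite{FMS}. If $A$ is finite or representation-finite, $\nu$ permutes the finite set of isomorphism classes of modules of a given length. In the remaining case the algebra and the module are both defined over a finite subfield, and $\nu$ commutes with the extension of scalars.
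\end{proof}

\section{Stable dimension}\label{s4}

In this section $d=0$ and $A$ is an arbitrary self-injective artin algebra. Let $\cK$ be the homotopy category of acyclic (unbounded) complexes of finitely generated projective $A$-modules. The functor $Z^0$ of cycles in degree $0$ is an equivalence of $\cK$ with the stable module category, so $\sdim A$ is the dimension of $\cK$. We write $[X,Y]$ for the group of homotopy classes of chain maps $X\to Y$.

For every bounded complex $G$ of finitely generated modules there is a chain map $G\to\bar G$ with $\bar G\in\cK$ which induces bijections
\begin{equation}\label{e41}
 [\bar G,T]\simeq[G,T]\quad\text{for all }T\in\cK .
\end{equation}
Indeed, if $G$ is a module, one takes for $\bar G$ its complete resolution, so that $Z^0\bar G=G$. Both sides of \eqref{e41} are then the group of stable homomorphisms $G\to Z^0T$. The class of complexes having such a map is closed under shifts and, by the five lemma, under cones. So it contains all bounded complexes.

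For finitely generated projective modules $P,P'$ there is a natural isomorphism $\Hom_A(P',\nu P)\simeq D\Hom_A(P,P')$. We denote the corresponding pairing by $(\phi,u)\in E$, where $\phi:P'\to\nu P$ and $u:P\to P'$. Naturality means that
\begin{equation}\label{e42}
 (\phi,uv)=(\phi u,v)=((\nu v)\phi,u)
\end{equation}
whenever the left side is defined.

\begin{theorem}\label{t41}
Let $A$ be a non-semisimple self-injective artin algebra.
\begin{enumerate}
\item $\ddim A\ge\sdim A+1$.
\item If $\ddim A=1$, then $A$ is representation-finite.\footnote{Over an algebraically closed field (2) also follows from (1) and the result of \cite{Yo} that a self-injective algebra of stable dimension zero is representation-finite.}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cD^b(A)=\<G\>_{m+1}$, where $m\ge0$ and $G$ is a complex concentrated in degrees from $-c$ to $c$. Set
\[
 s=2c+1,\qquad L=(m+1)s,\qquad N=L+ms+c .
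\]
Consider chain maps $T_0\xarr{g_1}\cdots\xarr{g_m}T_m$ between complexes from $\cK$ such that $[G[j],g_a]=0$ for all $a$ and all $|j|\le N$. We claim that $g=g_m\dots g_1$ is zero in $\cK$ (for $m=0$ it is the identity of $T_0$). Supposing the contrary, we construct a non-zero product of $m+1$ composable $G$-ghosts in $\cD^b(A)$, which contradicts the ghost lemma.

Set $l_a=-L-as$ and $r_a=L-as$. Let $X_a$ be obtained from $T_a$ by replacing with zero all terms of degrees outside $[l_a,r_a]$. The components $g_a^i$ with $l_{a-1}\le i\le r_a$ form a chain map $\gamma_a:X_{a-1}\to X_a$. The complexes $X_a$ are bounded and consist of injective modules, so all morphisms to them in $\cD^b(A)$ are represented by chain maps.

We show that $\gamma_a$ is a $G$-ghost. Let $\alpha:G[-j]\to X_{a-1}$ be a chain map. Its source is concentrated in degrees from $j-c$ to $j+c$, so $\gamma_a\alpha=0$ unless
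\[
 l_{a-1}-c\le j\le r_a+c .
\]
In the latter case $|j|\le N$ and $j+c<r_{a-1}$. Hence $\alpha$ is also a chain map to $T_{a-1}$, and $g_a\alpha$ is homotopic to zero. The homotopy takes values in degrees at least $j-c-1\ge l_{a-1}-s=l_a$. Thus $g_a\alpha$ is homotopic to zero as a map to the subcomplex of $T_a$ formed by the terms of degrees at least $l_a$. Since $X_a$ is a quotient of this subcomplex, $\gamma_a\alpha$ is homotopic to zero.

Now we construct one more ghost. The component $g^0$ does not belong to the submodule
\[
 B=\dd\Hom_A(T_0^0,T_m^{-1})+\Hom_A(T_0^1,T_m^0)\dd\subseteq\Hom_A(T_0^0,T_m^0),
\]
since otherwise $Z^0g$ would factor through the projective module $T_m^{-1}$. Hence there is $\phi:T_m^0\to\nu T_0^0$ such that $(\phi,B)=0$ and $(\phi,g^0)\ne0$. By \eqref{e42}, $\phi\dd=0$ and $(\nu\dd)\phi=0$. So $\phi$ is a chain map $T_m\to\nu T_0$ concentrated in degree $0$.

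Let $\phi'$ be any chain map $T_m\to\nu T_0$ concentrated in one degree $i$. The complex $\nu T_0$ is acyclic and $T_m^i$ is projective, so $\phi'=(\nu\dd)h$ for some $h:T_m^i\to\nu T_0^{i-1}$. Then $h$ is a homotopy between $\phi'$ and the chain map $-h\dd$ concentrated in degree $i-1$. Repeating this $s$ times, we see that $\phi$ is homotopic to a chain map concentrated in degree $-s$, and the homotopy only involves the terms of degrees from $-s$ to $0$. These terms are present both in $X_m$ and in $\nu X_0$. Therefore, $\phi$ defines a morphism $\psi:X_m\to\nu X_0$ having one representative concentrated in degree $0$ and another one concentrated in degree $-s$. As $s>2c$, every shift of $G$ vanishes in one of these two degrees. So $\psi$ is a $G$-ghost.

For a chain map $u:X_0\to\nu X_0$ set $\theta(u)=\sum_i(-1)^i(u^i,1)$. If $u^i=(\nu\dd^{i-1})h^i+h^{i+1}\dd^i$ for all $i$, then \eqref{e42} gives
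\[
 (u^i,1)=(h^i,\dd^{i-1})+(h^{i+1},\dd^i),
\]
whence $\theta(u)=0$. But $\psi\gamma_m\dots\gamma_1$ is represented by the chain map with the only component $\phi g^0$, on which $\theta$ takes the value $(\phi,g^0)\ne0$. So this product is non-zero, and the claim is proved.

For $m=0$ the claim says that $\cK=0$, which is impossible, since $A$ is not semisimple. Hence $m\ge1$. Given $T_0\in\cK$, choose exact triangles
\[
 U_a\to T_{a-1}\xarr{g_a}T_a\pto\qquad(1\le a\le m),
\]
where $U_a$ is a finite direct sum of objects $\bar G[j]$ with $|j|\le N$, and every morphism from such an object to $T_{a-1}$ factors through $U_a$. By \eqref{e41} and the claim, $g_m\dots g_1=0$. Therefore, $T_0$ is a direct summand of an iterated extension of $U_1,\dots,U_m$. Thus $\cK=\<\bar G\>_m$, which gives (1). If $m=1$, every indecomposable object of $\cK$ is a direct summand of $\bigoplus_{|j|\le N}\bar G[j]$, which gives (2).
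\end{proof}

Together with Corollary~\ref{c35} it implies the following results. The ``if'' part of the first one is due to Han \cite{Han}, who proved it for all artin algebras.

\begin{corol}\label{c42}
A self-injective artin algebra is of derived dimension at most $1$ if and only if it is representation-finite.
\end{corol}

\begin{corol}\label{c43}
Let $A$ be a non-semisimple self-injective artin algebra with a $\nu$-periodic Auslander generator, for instance, a symmetric algebra. Then
\[
 \sdim A+1\le\ddim A\le\rdim A-1 .
\]
In particular, if $\rdim A=\sdim A+2$, then $\ddim A=\sdim A+1$. If $A$ is representation-infinite and $\rdim A=3$, then $\ddim A=2$.
\end{corol}

\begin{exams}
All algebras below are finite dimensional over an algebraically closed field.
\begin{enumerate}
\item Let $A$ be the exterior algebra of a space of dimension $m\ge1$. Its Nakayama automorphism is of order at most $2$. By \cite{R1}, $\sdim A=m-1$ and $\rdim A=m+1$. So both inequalities of Corollary~\ref{c43} are attained for every positive value of the derived dimension.

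\item Special biserial algebras are of representation dimension at most $3$ \cite{EHIS}. Hence every representation-infinite symmetric special biserial algebra, in particular every representation-infinite Brauer graph algebra, is of derived dimension $2$.

\item Let a self-injective algebra $A$ have a $q$-cluster tilting module $M$, where $q\ge2$. Then $M$ is a generator, $\Ext^1_A(M,M)=0$ and $\gdim\End_AM\le q+1$ \cite{I1}. Modules without self-extensions have open orbits in the module varieties, so there are finitely many of them of any given length. Hence $M$ is $\nu$-periodic, whatever the order of the Nakayama automorphism, and $\ddim A\le q$ by Theorem~\ref{t33}.

\item A preprojective algebra of Dynkin type is self-injective and has a $2$-cluster tilting module \cite{GLS}. It is representation-finite only for the types $A_1,\dots,A_4$. By the preceding example and Corollary~\ref{c42}, its derived dimension equals $2$ for all other types.
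\end{enumerate}
\end{exams}

\end{document}
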